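# The exact strong error and the optimal exponential moments of tamed-truncated approximations of stochastic convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jentzen, Lindner and Pušnik proved that a tamed-truncated exponential Euler approximation of a stochastic convolution has some finite exponential moment, and that it converges at fixed times with a temporal order below 1/2. We determine the error of their scheme up to constant factors and an explicit truncation term. The formula holds for every diagonal generator, every bounded noise operator and all discretisation parameters, both at fixed times and with the supremum over time inside the expectation. It gives the endpoint rates, up to order one, and decides when a logarithm is lost. We also show that the supremum of the scheme has uniformly bounded exponential moments exactly when the solution has them.

## 1. Setting and previous results

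Let $H,U$ be separable real Hilbert spaces and let $(e_n)$ be an orthonormal basis of $H$. Let $\Lambda e_n=\lambda_ne_n$ with $\lambda_*=\inf_n\lambda_n>0$, and put $S(t)=e^{-t\Lambda}$. We write $|\cdot|$ for Hilbert norms, $\|\cdot\|$ for operator norms and $\|\cdot\|_p$ for $L^p(\Omega)$-norms. Fix $T>0$ and $\gamma\ge0$. The space $H_\gamma=D(\Lambda^\gamma)$ has the norm $|x|_\gamma=|\Lambda^\gamma x|$.

Let $W$ be a cylindrical $(\mathcal F_t)$-Wiener process on $U$, and let $B\in L(U,H)$. The stochastic convolution
$$O_t=\int_0^tS(t-s)B\,dW_s$$
is defined coordinatewise, so its norms may be infinite. We do not assume that $BB^*$ commutes with $\Lambda$.

For $M,N\in\mathbb N$ let $h=T/M$ and $t_m=mh$, and let $P_N$ be the orthogonal projection onto $\operatorname{span}(e_1,\dots,e_N)$. Put
$$X_t=P_NBW_t,\qquad \xi_m(t)=X_t-X_{t_m},\qquad \xi_m=\xi_m(t_{m+1}).$$
A *truncation* is a sequence of $\mathcal F_{t_m}$-measurable variables $\chi_m\in[0,1]$. The scheme of [1] is
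$$Y_0=0,\qquad Y_t=S(t-t_m)\Big(Y_{t_m}+\chi_m\frac{\xi_m(t)}{1+|\xi_m(t)|^2}\Big),\quad t\in[t_m,t_{m+1}].$$
We set
$$\mathrm{err}_p=\sup_{t\le T}\big\||O_t-Y_t|_\gamma\big\|_p,\qquad \mathrm{Err}_p=\Big\|\sup_{t\le T}|O_t-Y_t|_\gamma\Big\|_p,\qquad \delta_p=\max_m\|1-\chi_m\|_p,$$
and $\mu_N=\inf_{n>N}\lambda_n$.

**The result of [1].** Assume that

> **(H)** $B\in \mathrm{HS}(U,H_\beta)$ for some $\beta\ge0$, and $r:=\frac12+\beta-\gamma>0$.

Let $p\ge2$, $0\le\eta<r$ and $0\le\rho<\min(r,\frac12)$, and suppose that $\delta_p\lesssim M^{-\rho}$. Theorem 1.1 of [1] states that $\mathrm{err}_p\lesssim\mu_N^{-\eta}+M^{-\rho}$, and that $\sup_{M,N}\sup_t\mathbb E e^{\varepsilon|Y_t|^2}<\infty$ for some $\varepsilon>0$. Its proof allows
$$\varepsilon<\big(8\max(\|B\|_{\mathrm{HS}(U,H)},1)^2\max(T,1)\big)^{-2}.\tag{1}$$

**Other results.** The following are the closest results I know. Many of them concern more general equations, and I compare with them only in the present setting.

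- For the untamed scheme, Cox and van Neerven [2] obtain every pathwise uniform order strictly below $\min(r,1)$. Fixed-time endpoint estimates for untamed schemes are standard; see [3].
- Van Neerven and Veraar [4] and Klioba and Veraar [5] prove pathwise uniform upper bounds without parabolic smoothing, and hence without the gain of $\frac12$ in $r$. Discrete maximal inequalities with smoothing are proved in [6].
- Klioba [7] obtains pathwise uniform orders up to $\frac12$ for schemes with tamed coefficients.
- For the untamed scheme and the one-dimensional heat equation with white noise, Becker, Gess, Jentzen and Kloeden [8] prove matching fixed-time bounds of order $M^{-1/4}+N^{-1/2}$.
- Exponential moments at fixed times for increment-tamed schemes for nonlinear SPDEs are obtained in [9, 10].

## 2. New results

"Diagonal" always refers to the basis $(e_n)$, and inequalities between diagonal operators are entrywise. For $j\ge0$, let $\Pi_j$ be the projection onto the closed span of those $e_n$ with $2^j\le1+T\lambda_n<2^{j+1}$. For $\Gamma=KB$, with $K$ diagonal and possibly unbounded, define
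$$[\Gamma]_{\rm s}^2=\sum_n\frac{T|\Gamma^*e_n|^2}{1+T\lambda_n},\qquad v_k(\Gamma)=\sup_{j\ge k}T2^{-j}\|\Pi_j\Gamma\|^2,\qquad [\Gamma]_{\rm w}^2=\sum_{k\ge0}v_k(\Gamma),$$
and $[\Gamma]=[\Gamma]_{\rm s}+[\Gamma]_{\rm w}$.

Put $G=\Lambda^\gamma B$, $\kappa=h\|P_NB\|_{\mathrm{HS}(U,H)}^2$ and $\bar\kappa=\min(1,\kappa)$. Let $D$ be the diagonal operator with entries
$$d_n=\min(1,\;h\lambda_n+\kappa)\quad(n\le N),\qquad d_n=1\quad(n>N).$$

**Theorem 1 (exact order of the error).** Let $2\le p\le q<\infty$. For all $\Lambda,B,\gamma,T,M,N$ and every truncation,
$$c\,[DG]_{\rm s}\le \mathrm{err}_p\le C_p\big([DG]_{\rm s}+\delta_p[P_NG]_{\rm s}\big),\tag{2}$$
$$c\,[DG]\le \mathrm{Err}_p\le C_p\big(1+\sqrt T\|B\|\big)[DG]+C_q\,\delta_q\big[(1+T\Lambda)^{1/q}P_NG\big]_{\rm s}.\tag{3}$$
Here $c>0$ is absolute, and $C_p,C_q$ depend only on $p,q$ respectively.

For $\chi\equiv1$ the upper and lower bounds match for each individual equation. No truncation can improve the order.

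**Theorem 2 (optimal exponential moments).** Assume $0<[G]<\infty$, which holds under (H) if $B\ne0$. Let $\mathcal C$ be the covariance operator of $\Lambda^\gamma O_T$, and put $\varepsilon_*=1/(2\|\mathcal C\|)$.

(a) If $\Phi:[0,\infty)^M\to[0,\infty)$ is convex and nondecreasing in each variable, then
$$\mathbb E\,\Phi(|Y_{t_1}|_\gamma,\dots,|Y_{t_M}|_\gamma)\le\mathbb E\,\Phi(|O_{t_1}|_\gamma,\dots,|O_{t_M}|_\gamma).$$

(b) We have
$$\sup_{M,N,\chi}\mathbb E\exp\Big(\varepsilon\sup_{t\le T}|Y_t|_\gamma^2\Big)<\infty\quad\Longleftrightarrow\quad\varepsilon<\varepsilon_*.$$

Compared with [1], the supremum is inside the expectation, the norm is that of $H_\gamma$, and the range of $\varepsilon$ is optimal. For $\gamma=0$ we have $\|\mathcal C\|\le\|B\|^2\min(T,\frac1{2\lambda_*})$. Thus $\varepsilon_*\ge\max(\frac1{2T},\lambda_*)/\|B\|^2$, which, unlike (1), does not tend to zero as $T\to\infty$.

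Write $\ell(x)=\sqrt{\log(e+x)}$. In the next two statements, implicit constants are independent of $M,N,\chi$.

**Corollary 3.** Assume (H), $p\ge2$ and $\max(p,1/r)\le q<\infty$.

1. $\mathrm{err}_p\lesssim\mu_N^{-r}+M^{-\min(r,1)}+\delta_p$.
2. $\mathrm{Err}_p\lesssim\mu_N^{-r}\ell(\mu_N)+M^{-r}\ell(M)+M^{-1}+\delta_q$.
3. If $\Lambda^{\beta+\alpha}B$ is bounded for some $\alpha>0$, both factors $\ell$ can be dropped.
4. These rates are optimal. If $B\neq0$, then $\mathrm{err}_2\gtrsim M^{-1}$. Moreover, let $U=H$, $\lambda_n=n^2$ and $0<\omega_k\to0$. There is a single $B$ satisfying (H) such that
   - for infinitely many $M$ and all $N,\chi$: $\mathrm{err}_2\ge\omega_MM^{-r}$ and $\mathrm{Err}_2\ge\omega_MM^{-r}\ell(M)$;
   - for infinitely many $N$ and all $M,\chi$: $\mathrm{err}_2\ge\omega_N\mu_N^{-r}$ and $\mathrm{Err}_2\ge\omega_N\mu_N^{-r}\ell(\mu_N)$.

Theorem 1 also covers noise that is not of trace class, which [1] excludes. Taming then forces a relation between $M$ and $N$.

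**Corollary 4 (space-time white noise).** Let $U=H$, $B=I$, $\lambda_n=\pi^2n^2$, $\chi\equiv1$ and $0\le\gamma<\frac14$. For $p\ge2$,
$$\mathrm{err}_p\asymp\mathrm{Err}_p\asymp N^{-(1/2-2\gamma)}+M^{-(1/4-\gamma)}+\min(1,N/M).$$

**Methods and credit.** We replace the Itô expansion of [1] by comparisons in the convex order. The step-by-step comparison in Lemma 7 is classical; for Euler schemes see Pagès [11] and Jourdain and Pagès [12].

Lemmas 5 and 6 show that $\|\sup_t|O_t|_\gamma\|_2\asymp[G]$. For diagonal noise this is a quantitative form of Fernique's continuity criterion [13]; see also [14]. That criterion suggested the functional $[\cdot]_{\rm w}$. I claim no novelty for this Gaussian equivalence, but I prove the variants needed here. The new results are Theorems 1 and 2 and their corollaries. As in Theorem 1.1 of [1], the time grid is uniform.

## 3. Preliminaries

In Sections 3–7, $c,C$ are positive absolute constants, and $C_p$ depends only on $p$.

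The functionals $[\cdot]_{\rm s}$ and $[\cdot]_{\rm w}$ are seminorms. They do not increase when $\Gamma$ is multiplied on the left by a diagonal contraction. Also $v_k(\Gamma)\le2[\Gamma]_{\rm s}^2$. Applying dominated convergence first to $[\cdot]_{\rm s}$ and then to $[\cdot]_{\rm w}$ gives:

> **(DC)** If $[\Gamma]<\infty$ and the diagonal contractions $K_i$ tend to $0$ entrywise, then $[K_i\Gamma]\to0$.

**Reductions.** Replace $\Lambda,B,W_t$ by $T\Lambda,\sqrt TB,T^{-1/2}W_{Tt}$. This multiplies all terms of (2) and (3) by $T^\gamma$ and leaves Theorem 2 invariant. So we take $T=1$ in Sections 3–7.

Replacing $B$ by $P_{N'}B$ with $N'\ge N$ does not change $Y$. As $N'\to\infty$, the errors and the functionals increase to their original values. So in Sections 3–6 we take $H$ finite-dimensional. After discarding $\ker B$, the space $U$ is finite-dimensional too.

For a process $Z$ write
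$$\|Z\|_{p,*}=\Big\|\sup_{t\le1}|Z_t|\Big\|_p,\qquad \|Z\|_{p,\#}=\Big\|\max_{m\le M}|Z_{t_m}|\Big\|_p.$$
We often use $\int_0^1e^{-2\lambda u}du\asymp(1+\lambda)^{-1}$.

Besides the inequalities of Doob and Burkholder, we use Gaussian concentration [15, Theorem 7.1]. Let $Z$ be a continuous centred Hilbert-valued Gaussian process on a compact interval. Put $Z^*=\sup_t|Z_t|$ and $\sigma(Z)^2=\sup_t\|\operatorname{Cov}Z_t\|$. Then $\mathbb EZ^*<\infty$ and
$$\mathbb P(Z^*>\mathbb EZ^*+u)\le e^{-u^2/(2\sigma(Z)^2)}\qquad(u>0).\tag{4}$$
Integration and a union bound give, for $p\ge2$ and for any $n$ such processes $Z_i$,
$$\|(Z^*-\mathbb EZ^*)_+\|_p\le C\sqrt p\,\sigma(Z),\qquad\|Z^*\|_p\le C\sqrt p\,\|Z^*\|_2,\tag{5}$$
$$\mathbb E\max_{i\le n}(Z_i^*)^2\le C\max_i\mathbb E(Z_i^*)^2+C\log(2n)\max_i\sigma(Z_i)^2.\tag{6}$$

### Two Gaussian estimates

**Lemma 5.** Let $Z_t=\int_0^tS(t-s)K(s)\Gamma\,dW_s$, where $K(s)$ is a measurable deterministic family of diagonal contractions. For $p\ge2$,
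$$\sup_t\|Z_t\|_p\le C\sqrt p\,[\Gamma]_{\rm s},\qquad\|Z\|_{p,*}\le C\sqrt p\,[\Gamma].$$

*Proof.* By (5) it suffices to treat $p=2$. The first bound follows from Itô's isometry.

Write $v_k=v_k(\Gamma)$, a nonincreasing sequence that is eventually zero. For $i\in\mathbb Z$ let $I_i=\{k:2^{-i-1}<v_k\le2^{-i}\}$. We consider only those $i$ with $I_i\neq\emptyset$, and put $k_i=\max I_i$ and $Q_i=\sum_{j\in I_i}\Pi_j$. Then $|Z_t|^2=\sum_i|Q_iZ_t|^2$.

Let $x=Q_ix$ be a unit vector and put $x_j=|\Pi_jx|$. For $j\in I_i$ we have $\|\Pi_j\Gamma\|^2\le2^{j-i}$. For $u\le1$ we have $\|S(u)\Pi_j\|\le e^{1-2^ju}$. Hence
$$\operatorname{Var}\langle Z_t,x\rangle\le e^22^{-i}\int_0^\infty\Big(\sum_j2^{j/2}e^{-2^ju}x_j\Big)^2du\le e^22^{-i}\sum_{j,j'}2^{-|j-j'|/2}x_jx_{j'}\le C2^{-i}.$$

Divide $[0,1]$ into $2^{k_i}$ equal intervals. On one such interval $[u,u']$, consider the Gaussian martingale
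$$\mathcal M_t=\mathbb E[Q_iZ_{u'}\mid\mathcal F_t]=S(u'-t)Q_iZ_t.$$
The eigenvalues on the range of $Q_i$ are below $2^{k_i+1}$, so $|Q_iZ_t|\le e^2|\mathcal M_t|$. We have $\sigma(\mathcal M)^2\le C2^{-i}$, and Doob's inequality gives $\mathbb E(\mathcal M^*)^2\le C[Q_i\Gamma]_{\rm s}^2$. By (6),
$$\|Q_iZ\|_{2,*}^2\le C[Q_i\Gamma]_{\rm s}^2+C2^{-i}(k_i+1).$$
Now sum over $i$. Since $k_i+1=\#\{k:v_k>2^{-i-1}\}$,
$$\sum_i2^{-i}(k_i+1)\le\sum_k\ \sum_{i:\,2^{-i}<2v_k}2^{-i}\le4\sum_kv_k.\qquad\square$$

**Lemma 6.** Let $0\le J_0\le J$ be integers and let $2^{-J-1}<\tau\le2^{-J}$. Let $V_0=0$ and $V_{m+1}=S(\tau)V_m+\eta_m$, where the $\eta_m$ are i.i.d. centred Gaussian vectors with
$$\|\operatorname{Cov}(\Pi_j\eta_0)\|\ge\min(\tau,2^{-j})\|\Pi_j\Gamma\|^2\qquad(j\ge0).\tag{7}$$
Then
$$\mathbb E\max_{m\le2^{J-J_0}}|V_m|^2\ge c\sum_{k=J_0}^Jv_k(\Gamma).$$

*Proof.* We wait until a slow spectral block is large. Then, before it has had time to decay, we wait until a faster block is large, and so on.

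*Blocks.* Let $j_1<\dots<j_l=J$ consist of $J$ and all $j\in[J_0,J)$ with $v_j>v_{j+1}$. Put $j_0=J_0-1$. Then
$$\sum_{k=J_0}^Jv_k=\sum_{i=1}^l(j_i-j_{i-1})v_{j_i}.$$
For $i<l$ let $Q_i=\Pi_{j_i}$, so that $v_{j_i}=2^{-j_i}\|Q_i\Gamma\|^2$. Let $Q_l=\Pi_j$, where $j\ge J$ attains the supremum defining $v_J$. These projections are mutually orthogonal. With $n_i=2^{J-j_i}$, we claim that
$$\|\operatorname{Cov}(Q_iV_{n_i})\|\ge\tfrac12e^{-4}v_{j_i}.\tag{8}$$
For $i=l$ this follows directly from (7). For $i<l$, condition on $\Sigma=\sum_{m<n_i}\eta_m$. The conditional mean of $Q_iV_{n_i}$ is $\big(n_i^{-1}\sum_{m<n_i}S(m\tau)\big)Q_i\Sigma$. The diagonal operator in brackets is at least $e^{-2}$ on the range of $Q_i$. So the left side of (8) is at least $e^{-4}n_i\tau\|Q_i\Gamma\|^2$, which proves (8).

*Stopping times.* Put $\theta_0=0$ and $k_i=2^{j_i-j_{i-1}-1}$. Let $\theta_i$ be the first of the times $m=\theta_{i-1}+kn_i$, $1\le k\le k_i$, at which
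$$|Q_iV_m|^2\ge c_0v_{j_i}\log(2k_i).$$
If there is no such time, let $\theta_i$ be the last of these times.

Given the past at the preceding inspection, $Q_iV_m$ is Gaussian with some mean and with the covariance in (8). Let $g$ be a standard normal variable. A shift of $g$ can only increase $\mathbb P(|g|\ge u)$. So each inspection succeeds with conditional probability at least
$$\mathbb P\big(g^2\ge2e^4c_0\log(2k_i)\big)\ge\frac1{2k_i},$$
provided the absolute constant $c_0$ is small enough. Hence some inspection succeeds with probability at least $1-e^{-1/2}$, and
$$\mathbb E|Q_iV_{\theta_i}|^2\ge c\,(j_i-j_{i-1})v_{j_i}.$$

*Persistence.* Since $\theta_i-\theta_{i-1}\le2^{J-j_{i-1}-1}$, we have $\theta_l-\theta_i\le2^{J-j_i}$ for $0\le i<l$. For $1\le i<l$, the process
$$S(m\tau)^{-1}Q_iV_{\theta_i+m},\qquad0\le m\le n_i,$$
is a martingale for the filtration shifted by $\theta_i$, and $\|S(m\tau)^{-1}Q_i\|\le e^2$. Optional stopping at $\theta_l-\theta_i$ gives $\mathbb E|Q_iV_{\theta_l}|^2\ge e^{-4}\mathbb E|Q_iV_{\theta_i}|^2$. Summing over $1\le i\le l$,
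$$\mathbb E|V_{\theta_l}|^2\ge c\sum_{k=J_0}^Jv_k.$$
Finally, $\theta_l\le2n$ with $n=2^{J-J_0}$, and
$$\max_{m\le2n}|V_m|\le\max_{m\le n}|V_m|+\max_{m\le n}|V_{n+m}-S(m\tau)V_n|.$$
The two terms on the right have the same law. $\square$

We verify (7) with test functions. If $\eta=\int_0^\tau K(\tau-s)\Gamma\,dW_s$ with $K$ diagonal, and $0\ne f\in L^2(0,\tau)$, then Cauchy–Schwarz gives
$$\|\operatorname{Cov}(\Pi_j\eta)\|\ge\|f\|_{L^2}^{-2}\Big\|\Pi_j\Big(\int_0^\tau f(u)K(u)\,du\Big)\Gamma\Big\|^2.\tag{9}$$
Let $Z^\Gamma_t=\int_0^tS(t-s)\Gamma\,dW_s$. Take $K=S$ and let $f$ be the indicator of $[0,\min(\tau,2^{-j})]$. This shows that $V_m=Z^\Gamma_{m\tau}$ satisfies (7) with $e^{-2}\Gamma$ in place of $\Gamma$. Therefore
$$\mathbb E\max_{m\le2^{J-J_0}}|Z^\Gamma_{m\tau}|^2\ge c\sum_{k=J_0}^Jv_k(\Gamma).\tag{10}$$
Letting $J\to\infty$,
$$\mathbb E\sup_{t\le2^{-J_0}}|Z^\Gamma_t|^2\ge c\sum_{k\ge J_0}v_k(\Gamma).\tag{11}$$

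## 4. Convex order

Write $\zeta\preceq\eta$ if $\mathbb Ef(\zeta)\le\mathbb Ef(\eta)$ for every convex $f:H\to[0,\infty)$.

**Lemma 7.** For $0\le m<M$, let $\zeta_m$ be $\mathcal F_{t_{m+1}}$-measurable, and let the $\eta_m$ be independent. Suppose that, almost surely, the conditional law of $\zeta_m$ given $\mathcal F_{t_m}$ is $\preceq$ the law of $\eta_m$. Then
$$\mathbb E\Phi(\zeta_0,\dots,\zeta_{M-1})\le\mathbb E\Phi(\eta_0,\dots,\eta_{M-1})$$
for every convex $\Phi\ge0$. The same holds with both inequalities reversed.

*Proof.* Replace $(\eta_m)$ by a copy independent of $\mathcal F_1$. Compare $\Phi(\zeta_0,\dots,\zeta_{m-1},z,\eta_{m+1},\dots,\eta_{M-1})$ at $z=\zeta_m$ and at $z=\eta_m$. Given $\mathcal F_{t_m}$ and $\eta_{m+1},\dots,\eta_{M-1}$, this is a fixed convex function of $z$, so the hypothesis applies. Chain the $M$ resulting inequalities. $\square$

From now on, $a(x)=1/(1+x^2)$ and $b(x)=1-a(x)$.

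**Lemma 8.** Let $\xi$ be a centred Gaussian vector with $\mathbb E|\xi|^2=\kappa$.

1. If $0\le g_1\le g_2$ are measurable, then $g_1(|\xi|)\xi\preceq g_2(|\xi|)\xi$.
2. $\frac{\bar\kappa}{350}\,\xi\preceq b(|\xi|)\xi$.

*Proof.* All these vectors are symmetric. Replacing $f$ by $\frac12(f(x)+f(-x))-f(0)$, we may assume that $f$ is even and $f(0)=0$. Then $f(ux)\le uf(x)\le f(x)$ for $0\le u\le1$, which proves 1.

For 2, assume $\kappa>0$ and put $\varrho=\sqrt{\kappa/18}$. Since $\mathbb E|\xi|^4\le3\kappa^2$, the Paley–Zygmund inequality gives $\mathbb P(|\xi|>3\varrho)\ge\frac1{12}$.

Let $\xi'$ be an independent copy of $\xi$, and put $\xi_\pm=(\xi\pm\xi')/\sqrt2$. Both $\xi_\pm$ have the law of $\xi$, and $f(\xi/\sqrt2)\le\frac12(f(\xi_+)+f(\xi_-))$. On the event $\{|\xi|\le\varrho,\ |\xi'|>3\varrho\}$ we have $|\xi_\pm|>\varrho$. Thus
$$\tfrac1{12}\,\mathbb E\big[f(\xi/\sqrt2)1_{|\xi|\le\varrho}\big]\le\mathbb E\big[f(\xi)1_{|\xi|>\varrho}\big].$$
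It follows that $\mathbb Ef(\xi/\sqrt2)\le13\,\mathbb Ef(\xi1_{|\xi|>\varrho})$, and so $\xi/(13\sqrt2)\preceq\xi1_{|\xi|>\varrho}$. Finally, $b(x)\ge\frac{\bar\kappa}{19}1_{x>\varrho}$ and $19\cdot13\sqrt2<350$. Part 1 completes the proof. $\square$

## 5. The upper bounds in Theorem 1

For a continuous function $g:[0,1]\times[0,\infty)\to[0,1]$, define $R=R^g$ by
$$R_0=0,\qquad R_t=S(t-t_m)\big(R_{t_m}+g(\chi_m,|\xi_m(t)|)\,\xi_m(t)\big),\quad t\in[t_m,t_{m+1}].$$
This process is additive in $g$, and $Y=R^{\chi a}$. The untamed scheme is $L=R^1$. Writing $\lfloor s\rfloor$ for the last grid point before $s$,
$$L_t=\int_0^tS(t-s)S(s-\lfloor s\rfloor)P_NB\,dW_s.$$
So Lemma 5 applies both to $L$ and to $O-L$.

**Lemma 9.** Let $K$ be diagonal and let $q\ge2$.

1. $\|KR^g\|_{q,*}\le C\sqrt q\,(\sup g)\,[KP_NB]$.
2. Suppose that $g(\chi,x)\le g_1(\chi)g_2(x)$, with $g_1,g_2\ge0$ and $g_2$ nondecreasing. Put $\xi^*=\sup_{t\le h}|X_t|$ and $\epsilon=\max_m\|g_1(\chi_m)\|_q\,\|g_2(\xi^*)\|_{2q}$. Then
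$$\sup_t\|KR^g_t\|_q\le C_q\epsilon\,[KP_NB]_{\rm s},\qquad\|KR^g\|_{q,*}\le C_q\epsilon\,[(1+\Lambda)^{1/q}KP_NB]_{\rm s}.$$

*Proof.* 1. The grid values of $R$ are linear in the vectors $g(\chi_m,|\xi_m|)\xi_m$. Lemmas 7 and 8(1) therefore give $\|KR\|_{q,\#}\le(\sup g)\|KL\|_{q,\#}$. Between grid points we use
$$S(t-t_m)\xi_m(t)=L_t-S(t-t_m)L_{t_m}.\tag{12}$$
This gives $\|KR\|_{q,*}\le3(\sup g)\|KL\|_{q,*}$. Now apply Lemma 5.

2. By Minkowski's inequality in $L^{q/2}$, it suffices to treat one coordinate $n\le N$ with $\nu=|B^*e_n|>0$. Put $\lambda=\lambda_n$, $\tau=(1+\lambda)^{-1}$ and $x_t=\langle R_t,e_n\rangle/\nu$. The process $w_t=\langle X_t,e_n\rangle/\nu$ is a standard Brownian motion. We must show that
$$\|x_t\|_q\le C_q\epsilon\tau^{1/2},\qquad\|x\|_{q,*}\le C_q\epsilon\tau^{1/2-1/q}.$$

By symmetry, the variables $g(\chi_m,|\xi_m|)(w_{t_{m+1}}-w_{t_m})$ are martingale differences. By independence and Cauchy–Schwarz, their $L^q$-norms are at most $C_q\epsilon\sqrt h$. The inequalities of Burkholder and Minkowski give
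$$\|x_{t_m}\|_q^2\le C_q\epsilon^2h\sum_{i=1}^me^{-2\lambda ih}\le C_q\epsilon^2\tau.$$
Group the grid points according to the intervals $[i\tau,(i+1)\tau)$. There are at most $2/\tau$ groups. The sequence $e^{\lambda t_m}x_{t_m}$ is a martingale, and within one group the weights $e^{\lambda t_m}$ vary by a factor of at most $e$. Apply Doob's inequality in each group and sum the $q$-th powers. This gives $\|x\|_{q,\#}\le C_q\epsilon\tau^{1/2-1/q}$.

For $t\in[t_m,t_{m+1}]$ we have $|x_t|\le|x_{t_m}|+y_m$, where
$$y_m=g_1(\chi_m)\,g_2\Big(\sup_{u\le h}|\xi_m(t_m+u)|\Big)\sup_{u\le h}e^{-\lambda u}|w_{t_m+u}-w_{t_m}|.$$
For a Brownian motion on $[0,\infty)$, the variable $\sup_{u\ge0}e^{-u}|w_u|\le\sum_{k\ge0}e^{-k}\sup_{u\le k+1}|w_u|$ has all moments. Brownian scaling therefore gives
$$\|y_m\|_q\le C_q\epsilon\min(h,1/\lambda)^{1/2}\le C_q\epsilon\min(h,\tau)^{1/2}.$$
Hence $\|\max_my_m\|_q\le C_q\epsilon h^{-1/q}\min(h,\tau)^{1/2}\le C_q\epsilon\tau^{1/2-1/q}$. Both claims follow. $\square$

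We now estimate the three terms in
$$O-Y=(O-L)+R^{(1-\chi)a}+R^b.$$

**Discretisation.** Put $D_1=\min(1,h\Lambda)$ and $D_0=P_ND_1+(I-P_N)$. For $u\in[0,h]$ we have $0\le I-S(u)P_N\le D_0\le D$. By Lemma 5,
$$\sup_t\|\Lambda^\gamma(O_t-L_t)\|_p\le C_p[D_0G]_{\rm s},\qquad\|\Lambda^\gamma(O-L)\|_{p,*}\le C_p[D_0G].\tag{13}$$

**Truncation.** Lemma 9(2) with $g_1=1-\chi$ and $g_2=1$ gives the terms containing $\delta_p$ and $\delta_q$ in (2) and (3).

**Taming, at fixed times.** Doob's inequality gives $\|\xi^*\|_2\le2\sqrt\kappa$. By (5),
$$\|b(\xi^*)\|_{2p}\le\min(1,\|\xi^*\|_{4p}^2)\le C_p\bar\kappa.$$
Since $\bar\kappa I\le D$, Lemma 9(2) gives $\sup_t\|\Lambda^\gamma R^b_t\|_p\le C_p[DG]_{\rm s}$. This proves the upper bound in (2).

**Taming, uniformly in time.** Write $b=b_1+b_2$, with $b_1=\min(b,8\kappa)$ and $b_2=(b-8\kappa)_+$. Let $Q$ be the projection onto the span of those $e_n$ with $d_n=1$. By Lemma 9(1),
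$$\|\Lambda^\gamma R^{b_1}\|_{p,*}+\|Q\Lambda^\gamma R^{b_2}\|_{p,*}\le C_p\big(\bar\kappa[G]+[QG]\big)\le C_p[DG].$$
Put $\varsigma=\|P_NB\|$. We have $b_2(x)\le(x^2-8\kappa)_+\le2(x-2\sqrt\kappa)_+^2$. Also $\mathbb E\xi^*\le2\sqrt\kappa$ and $\sup_{t\le h}\|\operatorname{Cov}X_t\|=h\varsigma^2$. So (5) gives $\|b_2(\xi^*)\|_{2p}\le C_ph\varsigma^2$. By Lemma 9(2), and since $1/p\le1/2$,
$$\|(I-Q)\Lambda^\gamma R^{b_2}\|_{p,*}\le C_p\big[h\varsigma^2(1+\Lambda)^{1/2}(I-Q)G\big]_{\rm s}.$$
If $d_n<1$, then $d_n=h\lambda_n+\kappa\ge h(\lambda_n+\varsigma^2)$, and therefore
$$h\varsigma^2\sqrt{1+\lambda_n}\le h\varsigma^2+\tfrac12h\varsigma(\varsigma^2+\lambda_n)\le(1+\varsigma)d_n.$$
So the last contribution is at most $C_p(1+\|B\|)[DG]_{\rm s}$. This proves the upper bound in (3).

## 6. The lower bounds in Theorem 1

It suffices to take $p=2$. Write $\Delta W_m=W_{t_{m+1}}-W_{t_m}$.

**Step 1: the fixed-time bound.** Fix $n$, and put $\lambda=\lambda_n$, $\nu=|B^*e_n|$ and $z_m=\langle O_{t_m}-Y_{t_m},e_n\rangle$. We show that
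$$\mathbb Ez_M^2\ge c\,\nu^2d_n^2/(1+\lambda).\tag{14}$$
For $n>N$ this follows from Itô's isometry. For $n\le N$ we have $z_{m+1}=e^{-\lambda h}z_m+\alpha_m+\alpha_m'$, with the martingale differences
$$\alpha_m=\int_{t_m}^{t_{m+1}}\big(e^{-\lambda(t_{m+1}-s)}-e^{-\lambda h}\big)\,d\langle X_s,e_n\rangle,\qquad\alpha_m'=e^{-\lambda h}\big(1-\chi_ma(|\xi_m|)\big)\langle\xi_m,e_n\rangle.$$
The conditional expectation $\mathbb E[\alpha_m\mid\mathcal F_{t_m},\Delta W_m]$ is a nonnegative multiple of $\langle\xi_m,e_n\rangle$. Hence $\mathbb E\alpha_m\alpha_m'\ge0$, and
$$\mathbb Ez_M^2\ge\sum_{m<M}e^{-2\lambda h(M-1-m)}\big(\mathbb E\alpha_m^2+\mathbb E\alpha_m'^2\big).$$
In $\mathbb E\alpha_m^2=\nu^2\int_0^h(e^{-\lambda u}-e^{-\lambda h})^2du$, restrict the integral to $u\le\frac12\min(h,1/\lambda)$. This gives
$$\mathbb E\alpha_m^2\ge c\nu^2\min(h,1/\lambda)\min(1,h\lambda)^2.$$
Since $1-\chi_ma\ge b$, Lemma 8(2) with $f(x)=\langle x,e_n\rangle^2$ gives $\mathbb E\alpha_m'^2\ge ce^{-2\lambda h}\bar\kappa^2\nu^2h$.

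If $h\lambda>1$, the term $m=M-1$ already gives (14). If $h\lambda\le1$, each bracket is at least $c\nu^2hd_n^2$. Then (14) follows from $h\sum_{i<M}e^{-2\lambda ih}\ge\int_0^1e^{-2\lambda u}du$.

Multiplying (14) by $\lambda_n^{2\gamma}$ and summing over $n$ proves the lower bound in (2).

Now put $\mathcal E=\Lambda^\gamma(O-Y)$ and $E=\mathrm{Err}_2$. We know that $[DG]_{\rm s}\le CE$, and it remains to prove $[DG]_{\rm w}\le CE$. Choose $J$ with $2^J\le M<2^{J+1}$.

**Step 2: scales resolved by the grid.** Let $\bar S=h^{-1}\int_0^hS(u)\,du$. Then $\mathcal E_{t_{m+1}}=S(h)\mathcal E_{t_m}+\eta_m+\zeta_m$, where
$$\eta_m=\int_{t_m}^{t_{m+1}}\big(S(t_{m+1}-s)-\bar S\big)G\,dW_s,\qquad\zeta_m=\bar SG\,\Delta W_m-\chi_ma(|\xi_m|)S(h)\Lambda^\gamma\xi_m.$$
The integrand of $\eta_m$ has mean zero in time, so $\eta_m$ is independent of $(\mathcal F_{t_m},\Delta W_m)$. The vector $\zeta_m$ is odd in $\Delta W_m$, so it is conditionally centred. By Jensen's inequality, the conditional law of $\eta_m+\zeta_m$ given $\mathcal F_{t_m}$ dominates the law of $\eta_m$. Lemma 7 gives
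$$E^2\ge\mathbb E\max_{m\le M}|V_m|^2,\qquad\text{where }V_0=0,\quad V_{m+1}=S(h)V_m+\eta_m.$$

In (9) take $u_j=\frac12\min(h,2^{-j})$ and $f=1_{[0,u_j]}-1_{[h-u_j,h]}$. Since $\int f=0$, the term $\bar S$ drops out. For each eigenvalue $\lambda$ in block $j$,
$$\int_0^hf(u)e^{-\lambda u}du=\big(1-e^{-\lambda(h-u_j)}\big)\int_0^{u_j}e^{-\lambda u}du\ge c\,u_j\min(1,h\lambda).$$
So (7) holds with $\tau=h$ and $\Gamma=cD_1G$. By Lemma 6,
$$\sum_{k\le J}v_k(D_1G)\le CE^2.\tag{15}$$

**Step 3: scales below the step size.** Let $Q=\sum_{j>J}\Pi_j$. On its range $\lambda_n\ge2^{J+1}-1\ge M$, so $QD_1=QD=Q$.

For $t\in[h/2,h]$ we have $|QY_t|_\gamma\le|S(h/2)QX_t|_\gamma$. Also $he^{-h\lambda}\le2/(1+\lambda)$ for $\lambda\ge1$. By Doob's inequality and Step 1,
$$\mathbb E\sup_{h/2\le t\le h}|QY_t|_\gamma^2\le4h\|S(h/2)QG\|_{\mathrm{HS}}^2\le8[QG]_{\rm s}^2\le CE^2.$$
Since $Z^{QG}=Q\mathcal E+Q\Lambda^\gamma Y$, it follows that $\mathbb E\sup_{h/2\le t\le h}|Z_t^{QG}|^2\le CE^2$.

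The process $Z^{QG}_{h/2+u}-S(u)Z^{QG}_{h/2}$, $u\le h/2$, has the law of $Z^{QG}$ on $[0,h/2]$, and $h/2>2^{-J-2}$. So (11) gives $\sum_{k\ge J+2}v_k(QG)\le CE^2$.

For $k>J$ we have $v_k(QG)=v_k(G)=v_k(D_1G)$. The remaining term $v_{J+1}(D_1G)$ is at most $v_J(D_1G)$. Together with (15), this yields
$$\sum_{k>J}v_k(G)\le CE^2,\qquad[D_1G]_{\rm w}\le CE.\tag{16}$$

**Step 4: discarded modes.** We have $(I-P_N)\mathcal E=Z^{(I-P_N)G}$. By (11) with $J_0=0$, $[(I-P_N)G]_{\rm w}\le CE$. With (16) and Step 1 this gives $[D_0G]\le CE$. Hence, by (13),
$$\|\Lambda^\gamma(O-L)\|_{2,*}\le CE,\qquad\|\Lambda^\gamma(L-Y)\|_{2,*}\le CE.$$

**Step 5: taming.** We have $L-Y=R^{1-\chi a}$ and $1-\chi_ma\ge b$. Lemma 8 and the reversed form of Lemma 7 give
$$\bar\kappa\|\Lambda^\gamma L\|_{2,\#}\le350\,\|\Lambda^\gamma(L-Y)\|_{2,\#}\le CE.$$
By Step 4, also $\bar\kappa\|\Lambda^\gamma O\|_{2,\#}\le CE$. Then (10), with $\tau=h$ and $J_0=0$, gives $\bar\kappa^2\sum_{k\le J}v_k(G)\le CE^2$. With (16) we obtain $\bar\kappa[G]_{\rm w}\le CE$. Since $D\le D_0+\bar\kappa I$,
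$$[DG]_{\rm w}\le[D_0G]_{\rm w}+\bar\kappa[G]_{\rm w}\le CE.$$
This completes the proof of Theorem 1. $\square$

## 7. Proof of Theorem 2

We return to infinite-dimensional $H$. Lemma 5 remains valid by monotone convergence. With (DC), it shows that $\|\Lambda^\gamma(I-P_n)O\|_{2,*}\to0$. So $O$ has continuous paths in $H_\gamma$. Its covariance increases with $t$, so $\sigma(\Lambda^\gamma O)^2=\|\mathcal C\|$. By (4),
$$\mathbb E\exp\Big(\varepsilon\sup_t|O_t|_\gamma^2\Big)<\infty\qquad(\varepsilon<\varepsilon_*).\tag{17}$$

**(a)** By Lemmas 7 and 8(1), the left side does not decrease when $Y$ is replaced by $L$. Let $\mathcal G=\sigma(\xi_0,\dots,\xi_{M-1})$. With $\bar S$ as in Step 2,
$$\mathbb E[P_NO_{t_m}\mid\mathcal G]=\sum_{i<m}S(t_m-t_{i+1})\bar S\xi_i,\qquad L_{t_m}=\sum_{i<m}S(t_m-t_{i+1})S(h)\xi_i.$$
Consequently
$$L_{t_m}=\frac{h\Lambda}{e^{h\Lambda}-1}\,\mathbb E[P_NO_{t_m}\mid\mathcal G].$$
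The multiplier is a diagonal contraction, so $|L_{t_m}|_\gamma\le\mathbb E[|O_{t_m}|_\gamma\mid\mathcal G]$ for all $m$. Jensen's inequality proves (a).

**(b), sufficiency.** Let $0<\varepsilon<\varepsilon_*$. Choose $\vartheta>1$ with $\vartheta^2\varepsilon<\varepsilon_*$, and let $\vartheta'$ be its conjugate exponent.

A tamed increment has $H$-norm at most $\frac12$. Use this for its first $n$ coordinates, and use (12) for the others. We obtain
$$\sup_t|Y_t|_\gamma\le\max_m|Y_{t_m}|_\gamma+\tfrac12\max_{i\le n}\lambda_i^\gamma+\Xi_n,\qquad\Xi_n=2\sup_t|(I-P_n)L_t|_\gamma.$$
By Lemma 5, $\|\Xi_n\|_p\le C\sqrt p\,[(I-P_n)G]$ for all $p\ge2$ and all $M,N$. By (DC), $[(I-P_n)G]\to0$. Expanding the exponential, we can therefore fix $n$, independently of $M,N,\chi$, such that $\mathbb E\exp(2\vartheta'^2\varepsilon\,\Xi_n^2)\le2$.

Now use $(x+y)^2\le\vartheta x^2+\vartheta'y^2$ and Hölder's inequality:
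$$\mathbb Ee^{\varepsilon\sup_t|Y_t|_\gamma^2}\le\Big(\mathbb Ee^{\vartheta^2\varepsilon\max_m|Y_{t_m}|_\gamma^2}\Big)^{1/\vartheta}\Big(2\exp\big(\tfrac12\vartheta'^2\varepsilon\max_{i\le n}\lambda_i^{2\gamma}\big)\Big)^{1/\vartheta'}.$$
By (a) and (17), the right side is bounded uniformly in $M,N,\chi$.

**(b), necessity.** Let $\varepsilon\ge\varepsilon_*$. The trace class operator $\mathcal C$ has the eigenvalue $\|\mathcal C\|$. Hence $\mathbb Ee^{\varepsilon|O_1|_\gamma^2}\ge\mathbb Ee^{g^2/2}=\infty$, with $g$ standard normal.

Take $\chi\equiv1$ and let $M,N\to\infty$ in such a way that $\kappa\to0$. By (2) and (DC), $Y_1\to O_1$ in $L^2(\Omega;H_\gamma)$. Fatou's lemma gives $\mathbb Ee^{\varepsilon|Y_1|_\gamma^2}\to\infty$. $\square$

## 8. Proofs of the corollaries

Here $T$ is arbitrary again, and constants may depend on everything except $M,N,\chi$. In block $j$ we have $\lambda_n\asymp2^j$ and $\ell(\lambda_n)^2\asymp j+1$. Directly from the definition,
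$$\sup_j\,(j+1)T2^{-j}\|\Pi_j\Gamma\|^2\le[\Gamma]_{\rm w}^2\le\sum_j(j+1)T2^{-j}\|\Pi_j\Gamma\|^2.\tag{18}$$

**Proof of Corollary 3.** Put $y_n=\lambda_n^\beta|B^*e_n|$, so that $\sum_ny_n^2<\infty$. In (18), bound each operator norm from below by the norm of one row, and from above by the Hilbert–Schmidt norm. This gives
$$[DG]_{\rm s}^2\asymp\sum_n(d_n\lambda_n^{-r}y_n)^2,\qquad\sup_nd_n\lambda_n^{-r}\ell(\lambda_n)y_n\lesssim[DG]\lesssim\sup_nd_n\lambda_n^{-r}\ell(\lambda_n).\tag{19}$$
The same computation with $D=I$ shows that $[G]<\infty$. Since $1/q\le r$, also $[(1+T\Lambda)^{1/q}G]_{\rm s}<\infty$.

Under (H) we have $\kappa\lesssim h\lambda_*$. So $d_n\asymp\min(1,\lambda_n/M)$ for $n\le N$. Treating separately the cases $n>N$, $\lambda_n>M$ and $\lambda_n\le M$, we get
$$\sup_nd_n\lambda_n^{-r}\lesssim\mu_N^{-r}+M^{-\min(r,1)},$$
$$\sup_nd_n\lambda_n^{-r}\ell(\lambda_n)\lesssim\mu_N^{-r}\ell(\mu_N)+M^{-r}\ell(M)+M^{-1}.$$
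Theorem 1 now gives 1 and 2.

Under the assumption of 3, $2^{-j}\|\Pi_jDG\|^2\lesssim2^{-2\alpha j}\sup_n(d_n\lambda_n^{-r})^2$. So (18) gives $[DG]_{\rm w}\lesssim\sup_nd_n\lambda_n^{-r}$, which proves 3.

For 4, any fixed $n$ with $y_n\ne0$ gives $\mathrm{err}_2\gtrsim d_n\gtrsim1/M$. Next choose $2\le n_1<n_2<\cdots$ such that the numbers $\epsilon_i=\max(\omega_{n_i^2},\omega_{n_i-1})$ are summable. Let $B$ be diagonal, with $y_{n_i}=\sqrt{\epsilon_i}$ and $y_n=0$ for all other $n$.

If $M=n_i^2$ or $N=n_i-1$, then $d_{n_i}\ge\min(1,T)$. Theorem 1 and (19) then give
$$\mathrm{err}_2\gtrsim\sqrt{\epsilon_i}\,\lambda_{n_i}^{-r},\qquad\mathrm{Err}_2\gtrsim\sqrt{\epsilon_i}\,\lambda_{n_i}^{-r}\ell(\lambda_{n_i}).$$
In the two cases $\lambda_{n_i}$ equals $M$ and $\mu_N$ respectively. Since $\sqrt{\epsilon_i}/\epsilon_i\to\infty$, the claim follows. $\square$

**Remark.** The condition $q\ge1/r$ in part 2 is necessary if the constant is to depend on $B$ only through $\|B\|_{\mathrm{HS}(U,H_\beta)}$. Take $T=1$, $\lambda_n=n^2$ and $B=\lambda_n^{-\beta}e_n\otimes e_n$. At time $0$, choose uniformly one of the $n^2$ intervals $[u,u']$ of the uniform partition of $[0,1]$. Let $\chi=0$ on this interval and $\chi=1$ elsewhere.

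If $n^2$ divides $M$, then $\delta_q=\lambda_n^{-1/q}$, while
$$2\,\mathrm{Err}_2\ge\big\||O_{u'}-S(u'-u)O_u|_\gamma\big\|_2\ge c\lambda_n^{-r}.$$
Letting $M,N\to\infty$ and then $n\to\infty$ forces $1/q\le r$.

**Proof of Corollary 4.** Put $s=\frac14-\gamma$. Here $\kappa=TN/M$ and
$$d_n\asymp1_{n>N}+\min(1,n^2/M)+\min(1,N/M).$$
Therefore
$$[DG]_{\rm s}^2\asymp\sum_nd_n^2n^{-1-4s}\asymp N^{-4s}+M^{-2s}+\min(1,N/M)^2.$$
The sequence $d_n$ is nondecreasing. Keeping only the indices in $[n,2n)$ in the sum gives $d_n^2n^{-1-4s}\lesssim[DG]_{\rm s}^2/n$. Since $DG$ is diagonal, it follows that
$$2^{-j}\|\Pi_jDG\|^2\lesssim2^{-j/2}[DG]_{\rm s}^2.$$
By (18), $[DG]_{\rm w}\lesssim[DG]_{\rm s}$. Theorem 1 completes the proof. $\square$
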